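\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
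\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Adjoint bundles and projective normality]{Adjoint Bundles and the Failure
of Projective Normality on Mildly Singular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For an ample and basepoint-free divisor $A$ on a projective variety $X$ with
  Gorenstein canonical singularities, we show that no lower bound on $m$
  depending only on $\dim(X)$ makes $K_X + mA$ projectively normal. This happens
  in every dimension at least three, and already for threefolds whose singular
  locus is one curve of ordinary double points. We deduce that the optimal bound
  grows linearly with the size of $K_X$ relative to $A$. The same construction
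  shows that, even on nonsingular surfaces, the Ein--Lazarsfeld vanishing theorem
  for tensor powers of kernel bundles does not extend from very ample to ample
  and basepoint-free divisors.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Adjoint divisors $K_X + mA$ are useful because their good properties tend to
hold as soon as $m$ exceeds a bound depending only on the dimension of $X$. When
$A$ is ample and basepoint-free, this is true for global generation and for very
ampleness. The proofs use only Kodaira vanishing, so they also work for
Gorenstein canonical singularities. We show that projective normality behaves
differently: for these singularities, there is no such bound. The curves
responsible for the failure also obstruct a basic vanishing statement on
nonsingular varieties.

We work over $\CC$. Write $\frac{1}{k}(1,\dotsc,1)$ for the quotient of an affine
space by the scalar action of the $k$-th roots of unity. Our main result is as
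follows.

\begin{theorem}
  \label{thm:main}
  Fix integers $n \geq 3$ and $m_0 \geq 3$, and a divisor $k \geq 2$ of $n-1$.
  There is a rational projective variety $X$ of dimension $n$ and an ample,
  basepoint-free Cartier divisor $A$ on $X$ with the following properties.
  \begin{enumerate}
  \item The singular locus of $X$ is a nonsingular rational curve, along which
    $X$ is analytically the product of a disc and a singularity of type
    $\frac{1}{k}(1,\dotsc,1)$.
  \item The divisor $K_X + mA$ is very ample for all $m \geq 3$.
  \item For all $3 \leq m \leq m_0$, the multiplication map
    \[
    \Sym^2 H^0(X, K_X + mA) \longrightarrow H^0(X, 2K_X + 2mA)
    \]
    is not surjective.
  \item The divisor $24n(n+m_0)A - K_X$ is ample.
  \end{enumerate}
\end{theorem}

The singularities in (1) are Gorenstein and canonical, and they are terminal when
$k < n-1$. For $n=3$, they are locally given by the equation $uv = w^2$ in
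$\CC^4$. Example~\ref{exa:ample} modifies the construction so that $K_X$ is
ample, and Example~\ref{exa:log} gives the same failure on a nonsingular surface
with a nonsingular boundary curve.

For nonsingular $X$ and very ample $A$, projective normality for $m \geq n+1$ is
due to Bertram, Ein, and Lazarsfeld \cite{BEL}. Ein and Lazarsfeld \cite{EL}
proved property $N_p$ for $m \geq n+1+p$, and asked whether it suffices for $A$
to be ample and basepoint-free. Bangere and Lacini \cite{BL} published an
affirmative answer for nonsingular $X$; we return to their argument below. When
$A$ is merely ample, Caucci and Park \cite{CP} found counterexamples to the bound
conjectured by Mukai. On singular varieties, the known bounds in terms of $n$
need further hypotheses. Hering, Schenck, and Smith \cite{HSS} treat Gorenstein
toric varieties. Mukherjee and Raychaudhury \cite[Theorem~2.3 and
Remark~5.1]{MR} allow normal Cohen--Macaulay Du Bois singularities, but assume,
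among other things, that $K_X$ and $A - K_X$ are nef. Theorem~\ref{thm:main}
shows that some additional hypothesis is unavoidable.

Our first consequence makes this quantitative. For integers $n \geq 3$ and
$t \geq 0$, consider all projective $n$-folds $X$ with Gorenstein canonical
singularities and all ample, basepoint-free divisors $A$ on $X$ such that
$tA - K_X$ is nef. Let $m(n,t)$ be the least integer such that, for all these
pairs and all $m \geq m(n,t)$, the divisor $K_X + mA$ defines a projectively
normal embedding.

\begin{corollary}
  \label{cor:linear}
  For fixed $n \geq 3$, the function $m(n,t)$ grows linearly in $t$. More
  precisely,
  \[
  \frac{t}{24n} - n \;\leq\; m(n,t) \;\leq\; \frac{nt + (n+1)^2}{2} + 1 \, .
  \]
\end{corollary}

\noindent
The upper bound is a standard application of Castelnuovo--Mumford regularity. The
new part is the lower bound.

The second consequence of the construction concerns nonsingular varieties. For a
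globally generated line bundle $L$, let $M_L$ be the kernel of the evaluation map
$H^0(X,L) \otimes \sO_X \to L$. Both \cite{EL} and \cite{BL} approach property
$N_p$ for $L = K_X + mA$ through the vanishing
\begin{equation}
  \label{eq:vanishing}
  H^1\bigl(X, M_L^{\otimes s} \otimes L\bigr) = 0 \qquad
  \text{for $m \geq n+s$,}
\end{equation}
which is proved in \cite{EL} for very ample $A$. For this vanishing theorem, the
question of Ein and Lazarsfeld has a negative answer, and no larger function of
$n$ and $s$ can replace $n+s$.

\begin{theorem}
  \label{thm:tensor}
  Fix integers $n \geq 2$ and $m_0 \geq 5$. There is a nonsingular rational
  projective variety $X$ of dimension $n$ and an ample, basepoint-free divisor
  $A$ on $X$ such that, whenever $s \geq 5$ and $n+s-2 \leq m \leq m_0$, the
  divisor $L = K_X + mA$ is very ample and
  \[
  H^1\bigl(X, M_L^{\otimes s} \otimes L\bigr) \neq 0 \, .
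  \]
\end{theorem}

\noindent
Property $N_p$ involves only the exterior powers of $M_L$, so
Theorem~\ref{thm:tensor} does not contradict the statement of the main theorem in
\cite{BL}. It does show that the sufficient condition used there can fail for
$p \geq 4$, so that argument requires a correction (see Remark~\ref{rem:BL}).
None of our proofs depends on \cite{BL}.

Both theorems come from one configuration. We construct a contractible curve
$\Gamma$, made of two rational curves that meet in many points, on which $A$ has
degree $2$. It is a degenerate hyperelliptic curve of large arithmetic genus $g$.
On a nonsingular hyperelliptic curve, a very ample line bundle of degree at most
$2g$ is never normally generated (see \cite{LM} and \cite{GL}), and the same
obstruction applies to $\Gamma$. Since $\Gamma$ is contractible, this obstruction
passes to the ambient variety. The main step is to push $K_X \cdot \Gamma$ far
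below $2g$, which we do by placing a quotient singularity along the more negative
component of $\Gamma$. The next result explains why this step needs
singularities.

\begin{proposition}
  \label{pro:smooth}
  Let $X$ be a nonsingular projective variety, and let
  $\rho \colon X \to \overline{X}$ be a birational morphism to a projective
  variety. Assume that $\rho$ is an isomorphism over the complement of a finite
  set and that its fibres have dimension at most one. Then every one-dimensional
  closed subscheme $\Gamma \subset X$ contracted by $\rho$ satisfies
  $K_X \cdot \Gamma \geq -2\chi(\sO_\Gamma)$.
\end{proposition}

\section{Notation and conventions}

\begin{itemize}
\item Varieties are irreducible. We identify a Cartier divisor with its line
  bundle, and write tensor products of line bundles additively.
\item A sheaf $\sG$ is \define{$j$-regular} with respect to an ample,
  basepoint-free divisor $H$ if $H^i\bigl(\sG \otimes \sO((j-i)H)\bigr) = 0$ for
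  all $i>0$. Mumford's theorem \cite[Theorem~1.8.5]{Laz} states that a
  $0$-regular sheaf $\sG$ is globally generated and $1$-regular, and that
  $H^0(\sG) \otimes H^0(H) \to H^0(\sG \otimes H)$ is surjective.
\item A \define{binary contraction with $b$ nodes} consists of a normal variety
  $Y$, a reduced curve $\Gamma = C_1 \cup C_2$ in $Y$, a projective birational
  morphism $\rho \colon Y \to V$ to a normal affine variety, and a morphism
  $\varphi \colon Y \to \PP^1$, subject to three conditions.
  \begin{enumerate}
  \item The map $\varphi$ sends each $C_i$ isomorphically onto $\PP^1$, and the
    scheme $C_1 \cap C_2$ consists of $b \geq 1$ reduced points.
  \item For some point $o \in V$, we have $\Gamma = \rho^{-1}(o)$ as sets, and
    $\rho$ is an isomorphism over $V \setminus \{o\}$.
  \item The variety $Y \setminus \Gamma$ is nonsingular.
  \end{enumerate}
  We write $F := \varphi^*\sO_{\PP^1}(1)$, so $F \cdot \Gamma = 2$.
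\item On such a variety $Y$, the group $H^2$ vanishes for every coherent sheaf,
  because $V$ is affine and the fibres of $\rho$ have dimension at most one.
  Hence the functor $H^1(Y,-)$ is right exact.
\end{itemize}

\section{The main construction}

\noindent
The proof of Theorem~\ref{thm:main} rests on four lemmas. The first two build
binary contractions, the third compactifies them, and the fourth identifies the
obstruction to projective normality. Two variants follow the proof.

We start with surfaces. Any negative definite curve can be contracted
analytically, but we need an algebraic contraction.

\begin{lemma}
  \label{lem:surface}
  Let $a_1$, $a_2$, and $b$ be positive integers with $a_1a_2 > b^2$. There is a
  binary contraction with $b$ nodes on a nonsingular rational surface $U$ such
  that $C_i^2 = -a_i$. Moreover, there are divisors $D_1$ and $D_2$ on $U$ with
  $D_i \cdot C_j = \delta_{ij}$.
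\end{lemma}

\begin{proof}
  Let $z$ be a coordinate on $\PP^1$ and let $f \in \CC[z]$ be squarefree of
  degree $b$. Compactify the total space of $\sO_{\PP^1}(b)$ to a Hirzebruch
  surface by adding a section $\sigma$ at infinity. Let $y_1$ be the fibre
  coordinate over the affine $z$-line, and set $y_2 := y_1 - f(z)$. The equation
  $y_i = 0$ defines a section $C_i$ that is disjoint from $\sigma$ and has
  self-intersection $b$. The two sections meet transversally in $b$ points, none
  of which lies over $z = \infty$.

  For $i = 1,2$, blow up the point of $C_i$ over $\infty$, and repeat this on the
  proper transform of $C_i$ until $a_i + b$ blow-ups have been made. Let
  $\varphi \colon S \to \PP^1$ be the resulting surface, and keep the names $C_i$
  and $\sigma$ for the proper transforms. We now have $C_i^2 = -a_i$. Each centre
  was a nonsingular point of its fibre, so the fibre $F_\infty$ over $\infty$ is
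  reduced. Its only component meeting $C_i$ is the last exceptional curve $D_i$
  on that side, and $D_i \cdot C_j = \delta_{ij}$.

  Set
  \[
  e := a_1a_2 - b^2, \qquad Z := (a_2+b)\,C_1 + (a_1+b)\,C_2, \qquad
  \psi := y_1^{a_2+b} \, y_2^{a_1+b} \, .
  \]
  Both $y_1$ and $y_2$ have order $-b$ along the proper transform of the original
  fibre over $\infty$. Along the $h$-th exceptional curve over $C_1$, their
  orders are $h-b$ and $-b$ respectively. The order of $\psi$ along this curve is
  therefore at most $(a_2+b)a_1 - (a_1+b)b = e$, with equality for $D_1$. The
  situation over $C_2$ is symmetric. Outside $F_\infty$, the divisor of $\psi$ is
  $Z - (a_1+a_2+2b)\sigma$. It follows that
  \[
  G := Z + eF_\infty - \Div(\psi)
  \]
  is effective and is disjoint from $\Gamma := C_1 \cup C_2$.

  The linear system $|G|$ contains $G$ and also $Z + eF_z$ for every fibre $F_z$,
  so it has no basepoints. Since $G^2 = e\, G \cdot F_\infty > 0$, its Stein
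  factorization is a birational morphism $\rho$ from $S$ onto a normal surface.
  This morphism contracts $\Gamma$ to a point $o$. Any other irreducible curve
  meeting $\Gamma$ has positive intersection with $Z + eF_\infty$, so it is not
  contracted. As the fibres of $\rho$ are connected, we obtain
  $\rho^{-1}(o) = \Gamma$. Choose an affine neighbourhood $V$ of $o$ that avoids
  the images of the other contracted curves, and take $U := \rho^{-1}(V)$.
\end{proof}

On this surface, we have $K_U \cdot \Gamma = a_1 + a_2 - 4 > 2b-4$. The second
lemma lowers this number by embedding $U$ in a singular variety. It uses the
graded algebra of a $\QQ$-divisor, as in Demazure \cite{Dem}.

\begin{lemma}
  \label{lem:singular}
  In the setting of Lemma~\ref{lem:surface}, let $n \geq 3$ and let $k \geq 2$ be
  a common divisor of $n-1$, $a_1$, and $b$. There is a binary contraction with
  $b$ nodes on a rational $n$-fold $Y$ whose singular locus is $C_1$, whose
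  singularities are as in Theorem~\ref{thm:main}~(1), and which satisfies
  \begin{equation}
    \label{eq:degrees}
    K_Y \cdot C_1 = \frac{a_1}{k} + n - 4 \, , \qquad
    K_Y \cdot C_2 = a_2 + \Bigl(1 - \frac{1}{k}\Bigr) b + n - 4 \, .
  \end{equation}
\end{lemma}

\begin{proof}
  Put $r := n-2$. On $U$, consider the integral divisor $D'$ and the
  $\QQ$-divisor $D$ given by
  \[
  D' := \Bigl(1 - \frac{a_1}{k}\Bigr) D_1 + \Bigl(1 + \frac{b}{k}\Bigr) D_2 \, ,
  \qquad D := D' - \frac{1}{k}\, C_1 \, .
  \]
  We have $D \cdot C_1 = D \cdot C_2 = 1$. Define
  \[
  \sR := \bigoplus_{j \geq 0} \Sym^j(\CC^r) \otimes
  \sO_U\bigl(\lfloor jD \rfloor\bigr) \, , \qquad
  \pi \colon Y := \Spec_U(\sR) \longrightarrow U \, .
  \]
  The variety $Y$ is birational to $U \times \Af^r$. The ideal of elements of
  positive degree defines a section of $\pi$, and we use it to regard
  $\Gamma \subset U$ as closed subschemes of $Y$. The morphism to $\PP^1$ is
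  $\varphi \circ \pi$.

  We first describe $Y$ locally. Over $U \setminus C_1$, it is a vector bundle.
  Let $\Spec(R)$ be an affine open subset of $U$ on which $\sO_U(D')$ and $K_U$
  are trivial and $C_1$ has an equation $y$. The standard basis of $\CC^r$ and a
  generator of $\sO_U(D')$ give variables $T_1, \dotsc, T_r$ for which $\sR$
  becomes
  \[
  \bigoplus_{\alpha} R \, y^{\lceil |\alpha|/k \rceil} \, T^\alpha
  \;\subseteq\; R[T_1, \dotsc, T_r] \, .
  \]
  Let the $k$-th roots of unity act on the regular ring
  $R[w,u_1,\dotsc,u_r]/(w^k - y)$ by scaling $w$ and all the $u_i$. The
  invariants have an $R$-basis consisting of the monomials $w^c u^\alpha$ with
  $0 \leq c < k$ and $k \mid c + |\alpha|$. After setting $T_i = u_i/w$, such a
  monomial equals $y^{\lceil |\alpha|/k \rceil} T^\alpha$. Thus $\sR$ is locally
  this ring of invariants. The action is free outside the curve
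  $w = u_1 = \dotsb = u_r = 0$, and it is scalar on the normal spaces to this
  curve, which have dimension $n-1 \geq 2$. This proves that $Y$ is normal and
  has the stated singularities.

  Let $\eta$ generate $K_U$ on $\Spec(R)$. The canonical bundle of the local
  cover is generated by
  \[
  w^{1-k} \, \eta \wedge du_1 \wedge \dotsb \wedge du_r
  = y^{(n-1)/k - 1} \, \eta \wedge dT_1 \wedge \dotsb \wedge dT_r \, .
  \]
  This form is invariant and the quotient map is \'etale in codimension one, so
  the form also generates $K_Y$. Hence $K_Y$ is the pull-back of the integral
  divisor
  \[
  K_U + rD' - \Bigl(\frac{n-1}{k} - 1\Bigr) C_1
  = K_U + \Bigl(1 - \frac{1}{k}\Bigr) C_1 + rD \, .
  \]
  Since $K_U \cdot C_i = a_i - 2$, we obtain \eqref{eq:degrees}.

  It remains to contract $\Gamma$ in $Y$. The $\QQ$-divisor $D$ is positive on
  $C_1$ and $C_2$, so it is ample over the affine variety $V$, and hence ample on
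  $U$. Choose a positive multiple $N$ of $k$ and sections $s_0, \dotsc, s_\ell$
  of $ND$ that define an immersion $U \to \PP^\ell$. Tensoring them with the
  $N$-th powers of the basis vectors of $\CC^r$ gives $r(\ell+1)$ regular
  functions on $Y$, which are locally $s_h u_i^N$. The algebra $\sR$ is locally
  finite over $R[u_1^N, \dotsc, u_r^N]$, so the resulting morphism
  $Y \to U \times \Af^{r(\ell+1)}$ is finite. Consequently, the composite
  \[
  \theta \colon Y \longrightarrow V \times \Af^{r(\ell+1)}
  \]
  is projective. At a point $x \in Y \setminus U$, some $u_i^N$ is nonzero, so
  the values of the functions $s_h u_i^N$ determine $\pi(x)$. The fibre of
  $\theta$ through $x$ is therefore finite. On $U$, all the functions vanish, and
  the fibres of $\theta$ are those of $U \to V$. Thus $\Gamma$ is the only
  positive-dimensional fibre of $\theta$, and the Stein factorization of $\theta$
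  is the required contraction.
\end{proof}

Next, we pass to a projective variety. The polarization will be very positive
away from $\Gamma$, but it will have degree $2$ on $\Gamma$.

\begin{lemma}
  \label{lem:compact}
  Every binary contraction extends to morphisms $\rho \colon X \to \overline{X}$
  and $\varphi \colon X \to \PP^1$, where $X$ and $\overline{X}$ are normal
  projective varieties, $V$ is open in $\overline{X}$, $Y = \rho^{-1}(V)$, and
  $X \setminus \Gamma \cong \overline{X} \setminus \{o\}$ is nonsingular.

  Fix an integer $m_0$ and a Cartier divisor $B$ on $X$ with $H^1(Y, B+F) = 0$.
  Let $H$ be a sufficiently large multiple of an ample divisor on $\overline{X}$,
  and set $A := \rho^*H + F$. Then $A$ is ample and basepoint-free, and the
  divisor $L := B + mA$ has the following properties.
  \begin{enumerate}
  \item For $m \geq 3$, it is very ample.
  \item For $m \geq 3$, the space $H^0(X,L)$ generates the sheaf
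    $\varphi_*(L|_\Gamma)$ on $\PP^1$.
  \item For $3 \leq m \leq m_0$, the sheaf $\rho_*\sO_X(2L)$ is globally
    generated.
  \item For $\dim(X) < m \leq m_0$, the sheaf $\rho_*\sO_X(L)$ is $0$-regular
    with respect to $H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a normal projective closure of $V$. The variety $V \setminus \{o\}$ is
  nonsingular, and $\varphi$ defines a morphism on it. By Hironaka's theorem,
  blow-ups with centres outside $V$ produce a projective variety $\overline{X}$
  such that $\overline{X} \setminus \{o\}$ is nonsingular and $\varphi$ extends
  to it. Glue $\overline{X} \setminus \{o\}$ to $Y$ along $V \setminus \{o\}$ to
  obtain $X$, which is proper over $\overline{X}$. The morphism
  \[
  \nu := (\rho, \varphi) \colon X \longrightarrow \overline{X} \times \PP^1
  \]
  is proper with finite fibres, so it is finite. Hence $X$ is projective. We take
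  $H$ very ample, and then $A$ is ample and basepoint-free.

  Set $\sG := \nu_*\sO_X(B+2F)$. The hypothesis on $B$ says that
  $R^1\pr_{1*}\bigl(\sG \otimes \pr_2^*\sO_{\PP^1}(-1)\bigr) = 0$. By the
  relative form of Mumford's theorem \cite[Example~1.8.24]{Laz}, the map
  $\pr_1^*\pr_{1*}\sG \to \sG$ is surjective. For large $H$, the sheaf
  $\sG \otimes \pr_1^*H$ is therefore globally generated. When $m \geq 3$, it
  follows that
  \begin{equation}
    \label{eq:push}
    \nu_*\sO_X(L) = \bigl(\sG \otimes \pr_1^*H\bigr) \otimes
    \bigl(\sO_{\overline{X}}((m-1)H) \boxtimes \sO_{\PP^1}(m-2)\bigr)
  \end{equation}
  is a quotient of a direct sum of very ample line bundles. Its global sections
  thus surject onto its restriction to any subscheme of length at most two. Every
  subscheme of length two in $X$ lies in the preimage of such a subscheme, which
  proves (1). The sheaf $\varphi_*(L|_\Gamma)$, placed on $\{o\} \times \PP^1$,
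  is a quotient of \eqref{eq:push}, which proves (2). Finally, we have
  $\rho_*\sO_X(jL) = \rho_*\sO_X(jB + jmF) \otimes \sO_{\overline{X}}(jmH)$.
  Parts (3) and (4) involve only finitely many fixed sheaves, twisted by positive
  multiples of $H$, so they follow from Serre's theorems.
\end{proof}

The last lemma carries the hyperelliptic obstruction from $\Gamma$ to $X$. It
does not require the sections of $L$ or $2L$ on $\Gamma$ to extend.

\begin{lemma}
  \label{lem:obstruction}
  In the setting of Lemma~\ref{lem:compact}, suppose that $3 \leq m \leq m_0$ and
  $L \cdot \Gamma \leq 2b-2$. Then, for every $N \geq 0$, the multiplication map
  \[
  H^0(X,L) \otimes H^0(X, L + N\rho^*H) \longrightarrow H^0(X, 2L + N\rho^*H)
  \]
  is not surjective.
\end{lemma}

\begin{proof}
  Put $\lambda := L \cdot \Gamma$ and $W := H^0(X,L)$. Since
  $\chi(\sO_\Gamma) = 2-b$, the rank-two bundles $\sE := \varphi_*(L|_\Gamma)$
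  and $\sQ := \varphi_*(2L|_\Gamma)$ have degrees $\lambda - b$ and
  $2\lambda - b$. Locally on $\PP^1$, the sheaf $\sE$ is free of rank one over
  $\varphi_*\sO_\Gamma$, so the multiplication map $\Sym^2\sE \to \sQ$ is
  surjective. Comparing degrees gives an exact sequence
  \[
  0 \longrightarrow \sO_{\PP^1}(\lambda - 2b) \longrightarrow \Sym^2\sE
  \longrightarrow \sQ \longrightarrow 0 \, .
  \]
  The left term has nonzero $H^1$. The middle term has zero $H^1$, because $\sE$
  is globally generated by Lemma~\ref{lem:compact}~(2). Hence
  $H^0(\Sym^2\sE) \to H^0(\sQ)$ is not surjective, and neither is
  $W \otimes H^0(\Gamma, L) \to H^0(\Gamma, 2L)$. Restricting the exact sequence
  of vector bundles
  \begin{equation}
    \label{eq:kernel}
    0 \longrightarrow M_L \otimes L \longrightarrow W \otimes \sO_X(L)
    \longrightarrow \sO_X(2L) \longrightarrow 0
  \end{equation}
  to $\Gamma$, we find that $H^1(\Gamma, M_L \otimes L) \neq 0$.

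  By the right exactness of $H^1(Y,-)$, we get $H^1(Y, M_L \otimes L) \neq 0$.
  Right exactness also gives $H^1(Y,L) = 0$, because $L - (B+F)$ is
  basepoint-free and so $L$ is a quotient of a direct sum of copies of $B+F$.
  Pushing \eqref{eq:kernel} forward now shows that
  \begin{equation}
    \label{eq:local}
    W \otimes \rho_*\sO_X(L) \longrightarrow \rho_*\sO_X(2L)
  \end{equation}
  is not a surjection of sheaves. After twisting by $NH$, the target of
  \eqref{eq:local} is globally generated by Lemma~\ref{lem:compact}~(3). The
  twisted map therefore cannot be surjective on global sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Set $d := 2(n+m_0)$ and
  \[
  a_1 := 10kd, \qquad a_2 := 5kd, \qquad b := 7kd \, .
  \]
  Since $50 > 49$, Lemmas~\ref{lem:surface} and~\ref{lem:singular} provide a
  binary contraction on an $n$-fold $Y$ with
  \begin{equation}
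    \label{eq:numbers}
    K_Y \cdot C_1 = 10d + n - 4 \, , \qquad
    K_Y \cdot C_2 = (12k-7)d + n - 4 \, .
  \end{equation}
  Quotient singularities are rational \cite[Proposition~5.15]{KM}, so the
  Grauert--Riemenschneider vanishing theorem \cite[Theorem~4.3.9]{Laz}, applied
  to a resolution of $Y$, gives $H^1(Y,K_Y) = 0$. As $F$ is basepoint-free, right
  exactness yields $H^1(Y, K_Y + F) = 0$. We may therefore apply
  Lemma~\ref{lem:compact} with $B = K_X$. This produces $X$ and $A$ satisfying
  (1) and (2).

  For $3 \leq m \leq m_0$, equation \eqref{eq:numbers} gives
  \[
  2b - (K_X + mA) \cdot \Gamma = (2k-3)d - 2n - 2m + 8 \geq 8 \, ,
  \]
  so (3) is the case $N=0$ of Lemma~\ref{lem:obstruction}. Finally, set
  $t := 24n(n+m_0) = 12nd$. Since $k \leq n-1$, the integer $t$ exceeds both
  numbers in \eqref{eq:numbers}, and so $tF - K_X$ is $\rho$-ample. By taking $H$
  large enough, we ensure that $tA - K_X = (tF - K_X) + t\rho^*H$ is ample, which
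  is (4).
\end{proof}

Positivity of the canonical divisor does not restore projective normality.

\begin{example}
  \label{exa:ample}
  Keep the notation of the preceding proof. By \eqref{eq:numbers}, the divisor
  $K_X$ is $\rho$-ample, so $K_X + N\rho^*H$ is ample for some $N>0$. Let
  $\gamma \colon X' \to X$ be the double cover branched along the pull-back of a
  general member of $|2NH|$, and set $A' := \gamma^*A$. The branch divisor is
  nonsingular and avoids $\Gamma$, so $X'$ has the same type of singularities as
  $X$, now along two curves. Its canonical divisor $\gamma^*(K_X + N\rho^*H)$ is
  ample.

  Put $L := K_X + mA$ and $L' := K_{X'} + mA'$. We have
  $\gamma_*\sO_{X'}(L') = \sO_X(L + N\rho^*H) \oplus \sO_X(L)$. For $m \geq 3$,
  the push-forward of $L'$ to $\overline{X} \times \PP^1$ is thus a quotient of a
  direct sum of very ample line bundles, and $L'$ is very ample as before. For
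  the covering involution, the anti-invariant part of
  $\Sym^2H^0(X',L') \to H^0(X',2L')$ is the map in Lemma~\ref{lem:obstruction}.
  Hence $L'$ is not normally generated for $3 \leq m \leq m_0$.
  \hfill$\Diamond$
\end{example}

A boundary divisor can take the place of the singularity.

\begin{example}
  \label{exa:log}
  Apply Lemma~\ref{lem:surface} with $(a_1,a_2,b) = (9m_0, 2m_0, 4m_0)$, and let
  $X$ be the nonsingular rational surface given by Lemma~\ref{lem:compact}. Take
  $B := K_X + C_1$. We have $H^1(U, K_U + F) = 0$ as above, and $B+F$ has degree
  $-1$ on $C_1$, so $H^1(U, B+F) = 0$. For $3 \leq m \leq m_0$, we compute
  \[
  (B + mA) \cdot \Gamma = 6m_0 - 4 + 2m \leq 2b - 2 \, .
  \]
  In this range, $K_X + C_1 + mA$ is very ample but not normally generated.
  \hfill$\Diamond$
\end{example}

In all these examples, $A$ has degree $2$ on a curve of large genus, so it is not
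very ample. Our method says nothing about the following problem.

\begin{question}
  For very ample $A$ on varieties with Gorenstein canonical singularities, is
  there in every dimension a uniform bound for the projective normality of
  $K_X + mA$?
\end{question}

\section{Effective bounds for projective normality}

\noindent
We now determine the order of growth of $m(n,t)$. For the upper bound, we factor
the multiplication map into two steps, following the method of Gallego and
Purnaprajna \cite{GP}. We use Kodaira vanishing in the form
$H^i(X, K_X + D) = 0$, which holds for $i>0$ and every ample Cartier divisor $D$
when $X$ has Gorenstein canonical singularities \cite[Theorem~2.70]{KM}.

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
  Set $m_0 := \lfloor t/(24n) \rfloor - n$. If $m_0 \geq 3$, then the pair in
  Theorem~\ref{thm:main} with $k = n-1$ has $tA - K_X$ ample, so
  $m(n,t) \geq m_0 + 1$. If $m_0 < 3$, then the same inequality holds because
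  projective space shows that $m(n,t) \geq n+2$. This proves the lower bound.

  For the upper bound, suppose that $tA - K_X$ is nef and that
  $2m > nt + (n+1)^2$. The divisor $P := K_X + (n+1)A$ is $0$-regular with
  respect to $A$, so it is basepoint-free. Hence $L := K_X + mA$ is ample. Fix
  $j \geq 1$. The divisor $jL$ is also $0$-regular with respect to $A$, so
  Mumford's theorem shows that
  \[
  H^0(jL) \otimes H^0\bigl((m-n-1)A\bigr) \longrightarrow H^0(Q) \, , \qquad
  \text{where $Q := jL + (m-n-1)A$,}
  \]
  is surjective. For $1 \leq i \leq n$, the divisor
  \[
  Q - iP - K_X = (j-1)L + i(tA - K_X) + \bigl(2m - n - 1 - i(t+n+1)\bigr)A
  \]
  is ample, so $H^i(Q - iP) = 0$. The Koszul complex of the surjection
  $H^0(P) \otimes \sO_X \to \sO_X(P)$ then shows that
  $H^0(Q) \otimes H^0(P) \to H^0\bigl((j+1)L\bigr)$ is surjective. Combining the
  two steps, the map $H^0(jL) \otimes H^0(L) \to H^0\bigl((j+1)L\bigr)$ is
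  surjective for all $j \geq 1$. Since $L$ is ample and $X$ is normal, $L$
  defines a projectively normal embedding.
\end{proof}

\section{Tensor powers of kernel bundles}

\noindent
On the nonsingular surface of Lemma~\ref{lem:surface}, the total degree of the
canonical divisor on $\Gamma$ is too large for Lemma~\ref{lem:obstruction}. Its
degree on $C_2$, however, can be much smaller than $b$. This gives the kernel
bundle a negative quotient along $C_1$, and the negativity accumulates in tensor
powers. Negativity along a divisor has a similar effect for kernel bundles on the
Hilbert scheme of two points \cite[Remark~4.15]{CLPS}.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
  We first treat $n=2$. Set $d := m_0^2$ and apply Lemma~\ref{lem:surface} with
  $(a_1,a_2,b) = (9d,2d,4d)$. As before, $H^1(U, K_U+F) = 0$. Let $S$ be the
  nonsingular rational surface given by Lemma~\ref{lem:compact}, with contraction
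  $\rho \colon S \to \overline{S}$, and let $A = \rho^*H + F$ be the divisor
  obtained for $B = K_S$. Fix $5 \leq s \leq m \leq m_0$, and write
  $L := K_S + mA$, $M := M_L$, and $W := H^0(S,L)$. We have
  $L \cdot C_1 = 9d+m-2$ and $L \cdot C_2 = 2d+m-2$.

  The kernel of $L|_\Gamma \to L|_{C_1}$ consists of the sections of $L|_{C_2}$
  that vanish at the $4d$ nodes. Pushing forward to $\PP^1$ gives
  \[
  0 \longrightarrow \sO_{\PP^1}(m-2-2d) \longrightarrow \varphi_*(L|_\Gamma)
  \longrightarrow \sO_{\PP^1}(9d+m-2) \longrightarrow 0 \, .
  \]
  By Lemma~\ref{lem:compact}~(2), the sheaf $W \otimes \sO_{\PP^1}$ surjects onto
  the middle term. After identifying $\PP^1$ with $C_1$, the induced map to the
  right term is the evaluation map, and its kernel is $M|_{C_1}$. Hence
  $M|_{C_1}$ surjects onto $\sO_{\PP^1}(m-2-2d)$. It follows that
  $(M^{\otimes s} \otimes L)|_{C_1}$ has a quotient line bundle of degree
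  \[
  (9-2s)d + (s+1)(m-2) \leq -d + (m_0+1)(m_0-2) \leq -2 \, ,
  \]
  and therefore $H^1(C_1, M^{\otimes s} \otimes L) \neq 0$. To deduce that
  $H^1(S, M^{\otimes s} \otimes L) \neq 0$, it suffices to prove
  \begin{equation}
    \label{eq:H2}
    H^2\bigl(S, M^{\otimes j} \otimes \sO_S(L - C_1)\bigr) = 0 \qquad
    \text{for $0 \leq j \leq m$.}
  \end{equation}

  Embed $\overline{S}$ in a projective space $\PP$ using $H$, and let $\sM$ be
  the kernel of $W \otimes \sO_{\PP} \to \rho_*\sO_S(L)$. By
  Lemma~\ref{lem:compact}~(4), the sheaf $\rho_*\sO_S(L)$ is $0$-regular. Thus
  this map is surjective, and the long exact sequence in cohomology shows that
  $\sM$ is $1$-regular. In particular, $\sM(1)$ is globally generated. The
  natural map $\rho^*\sM \to M$ is surjective outside $\Gamma$, so the global
  sections of $M \otimes \rho^*H$ generate it outside $\Gamma$.

  By Serre duality, the group in \eqref{eq:H2} is dual to
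  $\Hom\bigl(M^{\otimes j}, \sO_S(C_1 - mA)\bigr)$. By the previous paragraph, a
  nonzero homomorphism would produce a nonzero section of
  \[
  C_1 - mA + j\rho^*H = C_1 - (m-j)\rho^*H - mF \, .
  \]
  Since $C_1 \cdot \rho^*H = 0$ and $F \cdot \rho^*H > 0$, this divisor has
  negative intersection with the nef divisor $\rho^*H$, so it has no nonzero
  sections. This proves \eqref{eq:H2} and completes the case $n=2$.

  For $n \geq 3$, take $X := S \times \PP^{n-2}$ with the polarization
  $A \boxtimes \sO(1)$, and suppose that $n+s-2 \leq m \leq m_0$. The adjoint
  bundle is $L_X = L \boxtimes L'$, where $L' = \sO(m-n+1)$ has degree at least
  $s-1$, so $L_X$ is very ample. Writing $M' := M_{L'}$, we have an exact
  sequence
  \[
  0 \longrightarrow W \otimes \pr_2^*M' \longrightarrow M_{L_X}
  \longrightarrow M \boxtimes L' \longrightarrow 0 \, .
  \]
  It induces a surjection
  \[
  M_{L_X}^{\otimes s} \otimes L_X \longrightarrow
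  \bigl(M^{\otimes s} \otimes L\bigr) \boxtimes \sO\bigl((s+1)L'\bigr) \, .
  \]
  The kernel $\sK$ has a filtration whose quotients are direct sums of the
  bundles
  \[
  \bigl(M^{\otimes j} \otimes L\bigr) \boxtimes
  \bigl((M')^{\otimes (s-j)} \otimes \sO((j+1)L')\bigr) \, , \qquad
  0 \leq j < s \, .
  \]
  The bundle $M'$ is $1$-regular, so $(M')^{\otimes (s-j)}$ is $(s-j)$-regular
  \cite[Proposition~1.8.9]{Laz}. Hence the second factor has no higher
  cohomology. The first factor has zero $H^2$ by \eqref{eq:H2}. The K\"unneth
  formula gives $H^2(X,\sK) = 0$, so $H^1(X, M_{L_X}^{\otimes s} \otimes L_X)$
  surjects onto the nonzero space
  $H^1(S, M^{\otimes s} \otimes L) \otimes H^0\bigl(\PP^{n-2}, (s+1)L'\bigr)$.
\end{proof}

\begin{remark}
  \label{rem:BL}
  Let $\sI_{0j}$ be the ideal sheaf of the locus in $X^{s+1}$ where the
  coordinates indexed by $0$ and $j$ agree. If $L$ is globally generated and has
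  no higher cohomology, then pushing forward to the factor indexed by $0$ gives
  \[
  H^1\bigl(X^{s+1}, \sI_{01} \otimes \dotsb \otimes \sI_{0s} \otimes
  L^{\boxtimes (s+1)}\bigr) \cong H^1\bigl(X, M_L^{\otimes s} \otimes L\bigr) \, .
  \]
  The criterion for property $N_p$ used in \cite[Theorem~3.6]{BL} requires the
  left side to vanish for $s \leq p+1$. By Theorem~\ref{thm:tensor}, this can
  fail for any $p \geq 4$ and any $m \geq n+1+p$. Our references are to the arXiv
  version of \cite{BL}. A difficulty appears in Section~5.4 of that version,
  where the ramification formula is used to identify the two pull-backs of the
  canonical sheaf to the fibre square of a Galois cover of $\PP^n$. For a double
  cover, the fibre square is locally $u^2 = v^2$, and this identification is
  multiplication by $u/v$, which is not regular where the two branches meet.
\end{remark}

\section{Contractible curves on nonsingular varieties}

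\noindent
It remains to prove Proposition~\ref{pro:smooth}. The argument uses the action of
Frobenius on Chern characters, a technique familiar from the work of Roberts in
local algebra \cite{Rob}.

\begin{proof}[Proof of Proposition~\ref{pro:smooth}]
  Spread out $\rho$ and $\Gamma$ over a finitely generated subring of $\CC$ and
  pass to a general closed fibre. This preserves the hypotheses and the integers
  $K_X \cdot \Gamma$ and $\chi(\sO_\Gamma)$. We may therefore work over an
  algebraically closed field of positive characteristic. For a power $q$ of the
  characteristic, let $\Gamma_q$ be the subscheme defined by the $q$-th powers of
  the local equations of $\Gamma$. Since $X$ is nonsingular, Frobenius is flat,
  and the class of $\sO_{\Gamma_q}$ in $K$-theory is the pull-back of the class
  of $\sO_\Gamma$. The splitting principle gives
  $\ch_i(\sO_{\Gamma_q}) = q^i \ch_i(\sO_\Gamma)$.

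  Put $n := \dim(X)$. We have $\ch_i(\sO_\Gamma) = 0$ for $i<n-1$ and
  $\ch_{n-1}(\sO_\Gamma) = [\Gamma]$. Applying the Hirzebruch--Riemann--Roch
  theorem to both $\sO_\Gamma$ and $\sO_{\Gamma_q}$ yields
  \[
  \chi(\sO_{\Gamma_q}) = q^n \Bigl(\chi(\sO_\Gamma) + \tfrac{1}{2} K_X \cdot
  \Gamma\Bigr) - \tfrac{1}{2}\, q^{n-1} K_X \cdot \Gamma \, .
  \]
  The fibres of $\rho$ have dimension at most one, so the map
  $R^1\rho_*\sO_X \to R^1\rho_*\sO_{\Gamma_q}$ is surjective. Its source has
  finite length. Hence $h^1(\sO_{\Gamma_q})$ is bounded above, and
  $\chi(\sO_{\Gamma_q})$ is bounded below, independently of $q$. The coefficient
  of $q^n$ must then be nonnegative.
\end{proof}

For a binary contraction on a nonsingular variety, the proposition gives
$(K_X + mA) \cdot \Gamma \geq 2b - 4 + 2m$, so Lemma~\ref{lem:obstruction} never
applies to $K_X + mA$. The argument for Theorem~\ref{thm:tensor} does not adapt
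to exterior powers either: the bundle $\bigwedge^{s} M_L \otimes L$ is a quotient
of a trivial bundle, so it has no negative quotient on $C_1$. Our examples
therefore leave the following question.

\begin{question}
  Let $X$ be nonsingular, let $A$ be ample and basepoint-free, and set
  $L = K_X + mA$. Can the vanishing of
  $H^1\bigl(X, \bigwedge^{s} M_L \otimes L\bigr)$ for $m \geq n+s$ be established
  without passing through \eqref{eq:vanishing}?
\end{question}

\end{document}
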